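\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Hypothesis}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\match}{\mathrm{match}}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1}}

\title{Tight Quantum Lower Bounds for\\ Pattern Matching on Labeled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reductions from Formula-SAT indicate that the textbook $\OO(|E||P|)$ algorithm for pattern matching on labeled graphs (PMLG) is essentially optimal on sparse graphs. They do not rule out a quantum speedup, since Grover search already speeds up Formula-SAT. For graphs and patterns of size $N$, the usual methods for quantum lower bounds stop at $N^{3/2}$, because an occurrence of the pattern is a short certificate.

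Here we close this gap. If labels are compared through an oracle, we prove unconditionally that PMLG needs $N^{2-o(1)}$ quantum queries. For explicit binary DAGs of total degree three, we obtain the same bound on quantum time, assuming the quantum formula hypothesis NC-QSETH and subexponentially secure pseudorandom functions of low depth. Both results come from a new theorem on reachability: for every $\eps>0$ there are directed graphs of size $M$ in which detecting an open path of length $M^{\eps}$ takes $\Omega(M)$ quantum queries. Subtree Isomorphism, which has the same classical barrier as PMLG, needs only $\OO(N)$ queries.
\end{abstract}

\newpage
\section{Introduction and Related Work}
The satisfiability problem for Boolean formulas (Formula-SAT) has become a standard source of quadratic lower bounds. Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW} and Abboud and Bringmann~\cite{AB} used it for sequence alignment. Gibney, Hoppenworth and Thankachan~\cite{GHT} extended it to Pattern Matching on Labeled Graphs (PMLG) and Subtree Isomorphism. Such reductions matter more now that the Strong Exponential Time Hypothesis has been refuted for clauses of fixed width (see~\cite{MIT}).

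All of this evidence is classical. A formula on $n$ inputs yields an instance of size roughly $N=2^{n/2}$, and Grover search solves Formula-SAT in roughly $N$ steps. Against quantum algorithms these reductions therefore give only a linear bound. Buhrman, Patro and Speelman~\cite{BPS} proposed reducing from harder properties of a formula's truth table, and obtained a conditional bound of $N^{3/2}$ for Edit Distance. Whether quantum computers can beat quadratic dynamic programming for problems of this kind has been a central question of quantum fine-grained complexity.

In this work we show that for PMLG they cannot. We describe the two problems involved next.

\para{Pattern Matching on Labeled Graphs (PMLG).}
We are given a directed graph $G=(V,E)$ with a symbol on each vertex, and a string $P$. The task is to decide whether some walk in $G$ spells $P$. In \emph{oracle PMLG}, the graph and the length $m=|P|$ are known, and an oracle provides arbitrary bits $\match(v,i)$. The task is to decide whether some walk $v_1,\dots,v_m$ has $\match(v_i,i)=1$ for every $i$. This is the access that the dynamic program uses, and it covers labels that are character classes or predicates.

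Equi \textit{et al.}~\cite{EGMT} proved the first classical lower bound for exact PMLG. Quantum speedups are known for non-sparse graphs~\cite{DGT} and for level DAGs~\cite{EMM}, and \cite{DGT} also gives conditional quantum lower bounds for matching with substitutions. For general sparse graphs we know of no earlier quantum lower bound above $N^{3/2}$.

There is a reason for this exponent. Oracle PMLG has $N^2$ input bits, and $N$ of them certify an occurrence. The positive-weight adversary method then cannot exceed $\OO(\sqrt{N^2\cdot N})$~\cite{SS,Zhang}. The bound of Ambainis \textit{et al.}~\cite{Grid} for directed grid connectivity stops at the same point.

\para{Short Open Paths.}
A \emph{network} is a known directed graph with a source, a sink, and a set of other vertices called \emph{gates}. Vertices that are not gates are \emph{free}. An input assigns one bit to each gate, saying whether it is open. A walk is \emph{open} if all of its gates are, and it is \emph{accepting} if it is open and leads from the source to the sink. The \emph{size} of a network is its number of vertices plus edges.

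In an undirected network of size $M$, an accepting walk of length $L$ can be detected with $\OO(\sqrt{ML})$ quantum queries~\cite{BR}. This matches the certificate barrier. Some functions with short certificates are much harder, such as element distinctness~\cite{AS}, $k$-sum~\cite{BS}, and the formulas of Bun and Thaler~\cite{BT} and Sherstov~\cite{Sherstov}. Their natural networks, however, read each variable polynomially many times, which cancels the gain. For circuits of linear size and constant depth there is even a sublinear upper bound~\cite{BKT}.

\para{Road Map.}
We first state the complexity assumptions and our results. Section~\ref{sec:paths} proves the lower bound for short open paths, and Section~\ref{sec:pmlg} gives the reduction to PMLG. Section~\ref{sec:discussion} discusses the technique and its limits. The proofs of two lemmas and of the conditional corollary are in the appendices.

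\subsection{Formula-SAT and Its Quantum Analogue}

\para{Formulas and Properties.}
A deMorgan formula is a binary tree of AND and OR gates whose leaves are literals. Its size $s$ is its number of leaves. A family of circuits is \emph{shallow} if it has fan-in two, polynomial size and polylogarithmic depth. A shallow circuit on $n$ inputs unfolds into a formula of size $2^{o(n)}$.

A \emph{property} $\Pi$ is a Boolean function of truth tables of length $2^n$. Formula-SAT is the case where $\Pi$ is OR. We write $Q(\Pi)$ for the bounded-error quantum query complexity of $\Pi$.

Following~\cite{BPS}, we call $\Pi$ \emph{compression oblivious} if small circuits do not make it easier in the black-box sense. That is, for no $\delta>0$ does an oracle algorithm running in time $\OO(Q(\Pi)^{1-\delta})$ decide $\Pi$ on the truth tables of all shallow circuits. Their hypothesis says that seeing the circuit does not help either. We use it in the following form, and for a single property only.

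\begin{hyp}[NC-QSETH~\cite{BPS}]\label{hyp:qseth}
Let $\Pi$ be compression oblivious and let $\delta>0$. No bounded-error quantum algorithm, given a shallow circuit, decides $\Pi$ on its truth table in time $\OO(Q(\Pi)^{1-\delta})$.
\end{hyp}

We will prove that our property is compression oblivious under a standard cryptographic assumption. It follows, by scaling the key length, from any subexponentially quantum-secure pseudorandom function with shallow circuits.

\begin{hyp}\label{hyp:prf}
There is a keyed function $\{0,1\}^{2n}\to\{0,1\}$, computed by shallow circuits, that no quantum algorithm with superposition queries and time $2^n$ distinguishes from a random function with advantage $1/20$, for large $n$.
\end{hyp}

\para{Polynomials.}
A real polynomial is \emph{bounded} if its absolute value is at most $1$ on all Boolean inputs. Distributions $\rho_0,\rho_1$ on a Boolean cube are \emph{$(d,\delta)$-indistinguishable} if
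\[
|\Ex_{\rho_1}f-\Ex_{\rho_0}f|\le\delta
\]
for every bounded polynomial $f$ of degree at most $d$. The acceptance probability of a quantum algorithm with $q$ queries is a bounded polynomial of degree at most $2q$~\cite{BBCMW}. So if $\delta<1/3$, telling the supports of $\rho_0$ and $\rho_1$ apart takes more than $d/2$ queries.

\subsection{Our Results}
Our main theorem says that directed networks can be as hard as their size allows, even when the path being sought is very short.

\begin{thm}\label{thm:paths}
For every $\eps>0$ there is a constant $C$ such that, for infinitely many $d$, there are a network of size at most $Cd$ and input distributions $\rho_0,\rho_1$ with rational probabilities that satisfy the following.
\begin{enumerate}
\item No input in the support of $\rho_0$ has an accepting walk.
\item Every input in the support of $\rho_1$ has an accepting walk with at most $d^{\eps}$ vertices.
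\item The two distributions are $(d,1/d^2)$-indistinguishable.
\end{enumerate}
In particular, detecting such a walk has quantum query complexity and approximate degree linear in the size of the network.
\end{thm}

For PMLG this gives an unconditional lower bound that matches dynamic programming.

\begin{thm}\label{thm:oracle}
For every power of two $N$ there are a DAG $G=(V,E)$ and a pattern length $m$, with $|V|$, $|E|$ and $m$ all equal to $N^{1+o(1)}$, on which oracle PMLG requires $N^{2-o(1)}$ quantum queries.
\end{thm}

The next theorem has the same output as the reduction in~\cite{GHT}, up to a factor $2^{o(n)}$ in size. The difference is that it starts from a property with no polynomial quantum speedup.

\begin{thm}\label{thm:reduction}
There is a property $\Pi$ with $Q(\Pi)=2^{n-o(n)}$ such that deciding $\Pi$ for a formula of size $s$ on $n$ inputs reduces to PMLG over a binary alphabet, on a DAG of maximum total degree three. The instance has $|P|\le 2^{n/2+o(n)}s$ and $|E|\le 2^{n/2+o(n)}s^2$, and is built deterministically in time $2^{n/2+o(n)}s^{\OO(1)}$.
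\end{thm}

Its consequence for running time is proved in Appendix~\ref{app:implications}.

\begin{cor}\label{cor:time}
Under Hypotheses~\ref{hyp:qseth} and~\ref{hyp:prf}, for no $\eps>0$ does a bounded-error quantum algorithm solve PMLG in time $\OO(|E|^{1-\eps}|P|+|E||P|^{1-\eps})$. This holds even for binary DAGs of maximum total degree three.
\end{cor}

\para{Subtree Isomorphism.}
The two problems of~\cite{GHT} face the same classical barrier, but they behave differently here. In the oracle version of Subtree Isomorphism, two rooted binary trees are known. We ask for an embedding of $T_1$ into $T_2$ that maps each node $u$ to a node $v$ with $\match(u,v)=1$.

\begin{prop}
Oracle Subtree Isomorphism on rooted binary trees can be solved with $\OO(\sqrt{|T_1||T_2|})$ quantum queries.
\end{prop}
\begin{proof}
Let $f(u,v)$ say that the subtree at $u$ embeds with $u$ mapped to $v$. It is the AND of $\match(u,v)$ with an OR over the injections from the children of $u$ to those of $v$. In a binary tree, each pair of children occurs in at most one injection. Hence the OR over $v$ of $f(\mathrm{root},v)$ expands to a read-once formula of size at most $|T_1||T_2|$. Formulas of size $s$ can be evaluated with $\OO(\sqrt s)$ quantum queries~\cite{Reichardt}.
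\end{proof}

\section{A Lower Bound for Short Open Paths}\label{sec:paths}

\subsection{Technical Overview}
We build the network by repeating an amplification step. For any large constant $\kappa$, the step multiplies the degree needed by $\kappa$. It multiplies the length of the accepting walk by only $28$, and the number of gates by a constant that does not depend on $\kappa$. Repeated amplification of degree is the strategy of Bun and Thaler~\cite{BT}. Our difficulty is to carry it out while keeping the network small.

The natural step would hide each gate's bit in a search problem of its own. A search among $c$ cells costs $c$ gates and gains only $\sqrt c$ in degree, so this loses. Instead we let many gates share one hidden bit. A walk that enters a shared part of the network normally forgets where it came from. Our \emph{sharing gadget} prevents this at a constant cost per user.

Sharing creates a second problem, since an algorithm could pay once for the hidden bit and then read all of its users. We therefore mask each gate by three hidden bits, chosen along an expander, much as in the generator of Nisan and Wigderson~\cite{NW}.

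We need two lemmas, both proved in Appendix~\ref{app:lemmas}. The first says that hiding bits divides the degree available for reading them. It combines the duality between approximation and bounded indistinguishability (see~\cite{BIVW}) with Markov's inequality for polynomials.

\begin{lem}\label{lem:compose}
Let $\mu_0,\mu_1$ be $(K,1/K^2)$-indistinguishable, and let $f(\eta,X_1,\dots,X_b)$ be a bounded polynomial of degree at most $D$. Here $\eta$ is a possibly empty tuple of bits. For $H\in\{0,1\}^b$, let $\bar f(\eta,H)$ be the expectation of $f$ over independent $X_j\sim\mu_{H_j}$. Then there is a polynomial $\tilde f(\eta,H)$, of degree at most $D$ in $\eta$ and at most $5D/K$ in $H$, with $|\tilde f-\bar f|\le 2^{1-8D/K}$ on all Boolean inputs.
\end{lem}

The second is a standard fact about random expanders.

\begin{lem}\label{lem:expander}
For every $R$ there is an $\alpha>0$ with the following property. For every multiple $w$ of $R$ there are three partitions of $[w]$ into blocks of size $R$ such that, for every $S\subseteq[w]$ with $|S|\le\alpha w$, at least $|S|/2$ of the $3w/R$ blocks contain exactly one element of $S$.
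\end{lem}

\begin{obs}\label{obs:approx}
Let $\rho_0,\rho_1$ be $(d,\delta)$-indistinguishable. Suppose that $|u|\le1$ and that $u$ is everywhere within $\zeta$ of a polynomial of degree at most $d$. Then $|\Ex_{\rho_1}u-\Ex_{\rho_0}u|\le\delta+4\zeta$.
\end{obs}
\noindent Indeed, we may assume $\delta\le2$, and the difference is at most $(1+\zeta)\delta+2\zeta$.

\subsection{Construction}
Fix an integer $\kappa\ge10^5$ with $\kappa^{\eps}\ge56$, and set
\[
K=10\kappa,\qquad g=K^6,\qquad c=1000g,\qquad R=gc^{g-1}/8,\qquad \phi=1/1600.
\]
Let $\alpha$ be given by Lemma~\ref{lem:expander}. All of these are constants once $\eps$ is fixed. We also use a large integer $d_0$, to be chosen later.

\para{Invariants.}
At each stage we have a network, two input distributions $\rho_0,\rho_1$, and parameters $(d,L,\delta)$ that satisfy the following.
\begin{enumerate}
\item No input in the support of $\rho_0$ has an accepting walk.
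\item Draw an input from $\rho_1$, and then \emph{delete} each gate independently with probability $\phi$. With probability at least $1-2^{-d_0}$, an accepting walk with at most $L$ vertices remains.
\item The distributions $\rho_0,\rho_1$ are $(d,\delta)$-indistinguishable.
\end{enumerate}
The deletions in the second invariant are needed because a sharing gadget fails to serve a small fraction of its users.

\para{Base Network.}
Take free vertices $(l,p)$ for $0\le l\le d_0+1$ and $p\in\{0,1\}$, with source $(0,0)$ and sink $(d_0+1,1)$. For each $\beta\in\{0,1\}$, join $(l-1,p)$ to $(l,p\oplus\beta)$ through $d_0$ parallel gates. To sample $\rho_b$, choose bits $x_1,\dots,x_{d_0+1}$ uniformly subject to having parity $b$, and open the gates for $(l,\beta)$ exactly when $x_l=\beta$.

An accepting walk exists if and only if $b=1$. Deletions destroy it with probability at most $(d_0+1)\phi^{d_0}\le2^{-d_0}$. Any $d_0$ of the bits $x_l$ are uniform under both distributions. So the invariants hold with parameters $(d_0,5d_0,0)$, and the size is $\OO(d_0^2)$.

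\para{Sharing Gadget.}
The gadget hides a bit $H$ in two tables, each with $g$ rows and $c$ columns. Independently for each row $i$, choose $(\pi_i^1,\pi_i^2)\in[c]^2$ uniformly subject to
\[
\pi_i^1+\pi_i^2\equiv H\pmod 2 .
\]
In table $e\in\{1,2\}$, \emph{mark} the cell in row $i$ and column $\pi_i^e$. Each table has two kinds of objects.
\begin{itemize}
\item A \emph{relay} is a choice of one cell from every row. It is open if exactly one of its cells is marked. There are $c^g$ relays.
\item A \emph{port for row $i$} is a choice of one cell from every row except $i$. It is open if none of its cells is marked. There are $c^{g-1}$ ports for each row.
\end{itemize}
Let $\mu_H$ be the joint distribution of the states of all relays and ports of both tables.

Every relay is a gate. Every port that we use has an \emph{entry} gate and two \emph{exit} gates, numbered $0$ and $1$, and these three are open exactly when the port is. Suppose a relay is obtained from a port for row $i$ by adding the cell in column $j$ of that row. Then we add an edge from the port's entry to the relay, and an edge from the relay to the port's exit number $j\bmod2$. Relays have no other edges.

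\begin{lem}\label{lem:gadget}
The sharing gadget has the following properties.
\begin{enumerate}
\item[(a)] Exactly one open walk of two edges leaves the entry of an open port for row $i$ of table $e$. It ends at exit $\pi^e_i\bmod2$ of the same port. Different open ports use different relays.
\item[(b)] For every choice of the $\pi_i^e$, at most a $1/1000$ fraction of the ports for any given row and table are closed.
\item[(c)] The distributions $\mu_0,\mu_1$ are $(K,1/K^2)$-indistinguishable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An open port has no marked cell, so a relay extending it is open only if the added cell is the marked one. Conversely, an open relay contains exactly one open port, namely the one obtained by removing its marked cell.

(b) A random port contains a marked cell with probability at most $g/c$.

(c) The rules for being open make sense for arbitrary sets of marks. Introduce a Boolean variable for each cell. The state of a relay or port depends on at most one variable in each row. So a bounded polynomial of degree $K$ in these states is a bounded multilinear polynomial in the cell variables, of degree at most $K$ in each row of each table.

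We change $H$ from $0$ to $1$ one row at a time. Fix the marks outside row $i$. What remains is a multilinear polynomial $f(u,u')$ in row $i$ of the two tables, and $|f|\le1$ on $[0,1]^{2c}$. Writing $\mathbf e_j$ for unit vectors, the change in expectation is, up to sign,
\[
\frac{2}{c^2}\sum_{j,j'\in[c]}(-1)^{j+j'}f(\mathbf e_j,\mathbf e_{j'})
=\frac{2}{c^2}\sum_{j,j'\in[c]}(-1)^{j+j'}f_{jj'},
\]
where $f_{jj'}$ is the coefficient of $u_ju'_{j'}$. The constant and linear terms cancel because $c$ is even.

Let each of $A,A'$ be the set of even columns or the set of odd columns. The sum of $f_{jj'}$ over $A\times A'$ is the coefficient of $xy$ in $f(x\mathbf 1_A,y\mathbf 1_{A'})$. This polynomial has degree at most $K$ in each of $x$ and $y$, and absolute value at most $1$ on $[0,1]^2$. Markov's inequality (see~\eqref{eq:markov} below), applied once in each variable, bounds the coefficient by $(2K^2)^2$. There are four choices of $(A,A')$, so one row changes the expectation by at most $32K^4/c^2$. The total over all rows is at most $32gK^4/c^2\le1/K^2$.
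\end{proof}

\para{Amplification Step.}
Suppose a network satisfies the invariants with parameters $(d,L,\delta)$. Add isolated closed gates until the number $w$ of gates is a multiple of $R$ and $\alpha w\ge\kappa d$. We call these $w$ gates \emph{old}. Partition them in three ways by Lemma~\ref{lem:expander}, and build one sharing gadget for each block $B$. Spread the $R$ old gates of $B$ evenly over the $g$ rows, and let $i(v,B)$ be the row of gate $v$.

Replace each old gate $v$ by free vertices $v^{\mathrm{in}}$ and $v^{\mathrm{out}}$, which inherit its incoming and outgoing edges respectively. Join them by two \emph{branches}, each built as follows.
\begin{itemize}
\item The branch has free vertices $(l,p)$ for $0\le l\le6$ and $p\in\{0,1\}$.
\item For each $p$, a \emph{mask gate} numbered $p$ leads from $v^{\mathrm{in}}$ to $(0,p)$.
\item The levels $l=1,\dots,6$ correspond to the six pairs $(B,e)$, where $B$ is a block containing $v$ and $e\in\{1,2\}$. For each $p$, allocate an unused port for row $i(v,B)$ of table $e$ in the gadget of $B$. Join $(l-1,p)$ to its entry, and join its exit $\beta$ to $(l,p\oplus\beta)$.
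\item An edge leads from $(6,1)$ to $v^{\mathrm{out}}$.
\end{itemize}
Each row of each table receives $4R/g=c^{g-1}/2$ requests, so half of its ports are used. We allocate them by a uniformly random injection for now, and fix a good allocation below.

To sample the new distribution $\rho'_b$, draw an old input $y\sim\rho_b$. Draw an independent uniform bit $H_B$ for each block, and set the gadget of $B$ according to $\mu_{H_B}$. Finally, let
\[
\eta_v=y_v\oplus\bigoplus_{B\ni v}H_B ,
\]
and in both branches of $v$ open only the mask gate numbered $\eta_v$.

We now verify the invariants with parameters $(\kappa d,\;28L,\;\delta+2^{3-d/2})$.

\begin{itemize}
\item \textbf{Invariant 1.}
By Lemma~\ref{lem:gadget}(a), an open walk that enters a port can only leave by the same port. So a walk from $v^{\mathrm{in}}$ follows one branch of $v$, level by level. It starts with $p=\eta_v$, and the two levels for block $B$ add $\pi^1_i+\pi^2_i\equiv H_B$ to $p$, where $i=i(v,B)$. It can therefore only reach $(6,y_v)$, and it can leave the branch only if $y_v=1$. Thus every accepting walk of the new network gives an accepting walk of the old one on input $y$.

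\item \textbf{Invariant 2.}
Fix $y$, the bits $H_B$ and all marks. The randomness left is the allocation of ports and the deletions. For an old gate with $y_v=1$, the fixed data determine the value of $p$ at every level. If the six ports allocated to these values are open, the branch contains an open walk from $v^{\mathrm{in}}$ to $v^{\mathrm{out}}$. This walk has $28$ vertices, of which $19$ are gates. By Lemma~\ref{lem:gadget}(a), the walks of different branches share no gate.

Examine the branches one at a time. For each, reveal its six relevant ports and, if they are open, the deletions on its walk. At least half of the ports for any row are still unused, so by Lemma~\ref{lem:gadget}(b) each new port is closed with conditional probability at most $1/500$. Whatever has been revealed before, the branch fails with probability at most
\[
6/500+19\phi<1/40 .
\]
Call $v$ \emph{lost} if both of its branches fail. This has conditional probability at most $1/1600=\phi$. Hence the lost gates can be coupled to lie inside a set that contains each old gate independently with probability $\phi$.

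By the old invariant, with probability at least $1-2^{-d_0}$ some old accepting walk with at most $L$ vertices avoids the lost gates. It gives a new accepting walk with at most $28L$ vertices. This holds on average over allocations, so it holds for some allocation, which we fix. The other two invariants hold for every allocation.

\item \textbf{Invariant 3.}
Take a bounded polynomial of degree at most $D=\kappa d$ in the new gates. It is a bounded polynomial $f(\eta,(X_B)_B)$ of degree at most $D$, where $X_B$ lists the states of the relays and ports of block $B$. By Lemmas~\ref{lem:compose} and~\ref{lem:gadget}(c), its average $\bar f(\eta,H)$ is within $\zeta=2^{1-4d/5}$ of a polynomial $\tilde f$ of degree at most $D$ in $\eta$ and at most $d/2$ in $H$.

Write $\tilde f$ as a combination of characters $\chi_S(\eta)\chi_U(H)$, where $\chi_S(\eta)=(-1)^{\sum_{v\in S}\eta_v}$. Only $|S|\le D\le\alpha w$ and $|U|\le d/2$ occur. Let $\partial S$ be the set of blocks that meet $S$ in an odd number of gates. Substituting the definition of $\eta$ and averaging over $H$ gives
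\[
\Ex_H\big[\chi_S(\eta)\chi_U(H)\big]=
\begin{cases}\chi_S(y)&\text{if }U=\partial S,\\0&\text{otherwise.}\end{cases}
\]
Lemma~\ref{lem:expander} gives $|\partial S|\ge|S|/2$, so only terms with $|S|\le d$ survive. Therefore the expectation of $f$ given $y$ is within $\zeta$ of a polynomial of degree at most $d$ in $y$. By Observation~\ref{obs:approx}, the new error is at most $\delta+4\zeta\le\delta+2^{3-d/2}$.
\end{itemize}

The new network has $4w$ mask gates, $72w$ entry and exit gates, and $(3w/R)\cdot2c^g=48000w$ relays. In total this is at most $50000w\le(\kappa/2)w$ gates. The step adds $\OO(cw)$ vertices and edges.

\subsection{Completing the Construction}
For a large integer $k$, set $d_0=k^2$ and apply the amplification step $k$ times to the base network. After $i$ steps the degree parameter is $d_i=\kappa^ik^2$. Let $d=d_k$.

Let $w_i$ be the number of gates after $i$ steps. Padding adds $\OO(d_i)$ gates, so $w_{i+1}\le(\kappa/2)w_i+\OO(d_i)$. By induction, $w_i\le(\kappa/2)^iw_0+\OO(d_i)$, where $w_0=\OO(k^4)$. The final size is therefore
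\[
\OO\Big(\sum_{i\le k}(w_i+d_i)\Big)=\OO\big((\kappa/2)^kk^4+d\big)=\OO(d),
\]
with constants that depend only on $\eps$. The final length parameter is $L=5k^2\cdot28^k$. This is at most $d^{\eps}$ for large $k$, because $\kappa^{\eps}\ge56$.

Finally, condition $\rho_1$ on having an accepting walk with at most $L$ vertices. By Invariant 2, this changes the expectation of a bounded polynomial by at most $2^{1-d_0}$. The total error is at most
\[
2^{1-d_0}+\sum_{i\ge0}2^{3-d_i/2}\le2^{5-k^2/2}\le1/d^2
\]
for large $k$. All probabilities in the construction are rational. This proves Theorem~\ref{thm:paths}.

\section{Reduction from Formula-Path to PMLG}\label{sec:pmlg}

\subsection{Technical Overview}
Our reduction uses an intermediate problem called Formula-Path, which takes the place of Formula-Pair in~\cite{AB,GHT}. Let $n$ be even and let $N=2^{n/2}$. We view the truth table of a formula as an $N\times N$ table $\Phi$. The parity of each diagonal of $\Phi$ opens one gate of a hard network with at most $N$ vertices. Parity makes every gate $N$ times more expensive to query, which brings the lower bound to $N^{2-o(1)}$.

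In the PMLG instance, a pattern of length about $N$ computes the parity of any one diagonal. We repeat this pattern once for each vertex on the accepting walk. This is where short walks are essential: a walk of length $N^{o(1)}$ needs only $N^{o(1)}$ repetitions.

The networks of Theorem~\ref{thm:paths} were obtained by a probabilistic argument. To get an explicit property, we fix a very small one and compose it with itself.

\para{The Network.}
For each integer $r\ge1$, apply Theorem~\ref{thm:paths} with $\eps=1/r$ and large $d$, and pad with isolated closed gates. This gives a network $Z_r$ whose number of gates $w$ is a power of two, such that
\[
d\ge100,\qquad d/5\ge w^{1-1/r},\qquad L\le w^{1/r},
\]
where $L$ bounds the number of vertices on the short accepting walks. Indistinguishability can be checked by linear programming. So an exhaustive search can print such networks $Z_1,Z_2,\dots$ together with their distributions. Let $Z=Z_r$ be the last one printed within $\log n$ steps. Its size $|Z|$ is at most $\log n$, and $r\to\infty$ as $n\to\infty$.

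Let $Z^1=Z$. Obtain $Z^{h+1}$ from $Z^h$ by replacing each gate with a copy of $Z$. Incoming edges are attached to the source of the copy, and outgoing edges to its sink. To sample $\rho_b^{h+1}$, draw $y\sim\rho_b^h$, and independently give the copy that replaces gate $v$ an input from $\rho_{y_v}$.

The network $Z^h$ has $w^h$ gates, size at most $|Z|w^h$, and maximum degree $\OO(|Z|)$. Choose the largest $h$ for which it has at most $N$ vertices, so that $w^h\ge N/|Z|^2$. Put $\Lambda=L^h\le N^{1/r}=N^{o(1)}$. Number the vertices by distinct elements of $\{0,\dots,N-1\}$. The gates come first, and the base-$w$ digits of a gate's number give its position at each level of the composition.

\begin{defn}[Formula-Path]
Given a formula with truth table $\Phi\in\{0,1\}^{N\times N}$, define
\[
y_v=\bigoplus_{i=0}^{N-1}\Phi\big((v+i)\bmod N,\;i\big),
\]
and open gate $v$ of $Z^h$ if $y_v=1$. Is there an accepting walk with at most $\Lambda$ vertices? We write $\Pi$ for this property of $\Phi$.
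\end{defn}

The $N$ diagonals partition the table. Let $\sigma_b$ be the following distribution on tables. Draw $y\sim\rho_b^h$, set $y_v=0$ for numbers $v$ that are not gates, and choose each diagonal uniformly subject to having parity $y_v$.

\begin{lem}\label{lem:property}
Every table in the support of $\sigma_b$ has $\Pi=b$. The distributions $\sigma_0,\sigma_1$ are $(N^{2-o(1)},1/10)$-indistinguishable. In particular, $Q(\Pi)=N^{2-o(1)}$.
\end{lem}
\begin{proof}
A copy of $Z$ with an input from $\rho_0$ cannot be crossed. With an input from $\rho_1$, it can be crossed using at most $L$ vertices. The first claim follows by induction on $h$.

Suppose $\rho_0^j,\rho_1^j$ are $(D,\delta)$-indistinguishable. Apply Lemma~\ref{lem:compose} with $K=d$ and no $\eta$ to a polynomial of degree at most $dD/5$, and then apply Observation~\ref{obs:approx}. This shows that $\rho_0^{j+1},\rho_1^{j+1}$ are $(dD/5,\;\delta+2^{3-D})$-indistinguishable. We start from $(d,1/d^2)$ with $d\ge100$, so the errors sum to less than $1/10$. Thus $\rho_0^h,\rho_1^h$ are $(D,1/10)$-indistinguishable for
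\[
D=(d/5)^h\ge(N/|Z|^2)^{1-1/r}=N^{1-o(1)} .
\]
Finally, the expectation of a monomial in the cells of $\Phi$ depends on $y_v$ only if the monomial contains all $N$ cells of diagonal $v$. So a bounded polynomial of degree $ND$ in $\Phi$ averages to a bounded polynomial of degree at most $D$ in $y$.
\end{proof}

\subsection{Reduction}
We first build an acyclic automaton over the alphabet $\{\langle0\rangle,\dots,\langle N-1\rangle,\#\}$, to be run on the word
\[
W=\big(\langle0\rangle\langle1\rangle\cdots\langle N-1\rangle\,\#\big)^{\Lambda}.
\]
Add a loop at the sink of $Z^h$, so that we may ask for a walk with exactly $\Lambda$ vertices. The automaton has one accepting state, and states $(k,j,p)$ for $1\le k\le\Lambda$, $0\le j<2N$ and $p\in\{0,1\}$. The start state is $(1,\mathrm{source},0)$.

\para{Invariant.}
After $k-1$ copies of the repeated block, the reachable states are exactly the states $(k,v,0)$ for which $Z^h$ has a walk with $k$ vertices from the source to $v$, all of whose gates before the last vertex are open.

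\para{Parity Transitions.}
For $j<2N-1$ and $\beta\in\{0,1\}$, add a transition
\[
(k,j,p)\longrightarrow(k,\,j+1,\,p\oplus\beta)
\]
that can read $\langle i\rangle$ exactly when $\Phi(j\bmod N,i)=\beta$. Reading $\langle0\rangle\cdots\langle N-1\rangle$ from $(k,v,0)$ traverses diagonal $v$ and ends in $(k,v+N,y_v)$. All diagonals share the same $4N$ states of stage $k$, at different offsets.

\para{Edge Transitions.}
For each edge $(u,v)$ of $Z^h$ and each $k<\Lambda$, add a transition on $\#$ from $(k,u+N,1)$ to $(k+1,v,0)$. If $u$ is free, add one from $(k,u+N,0)$ as well. So a run can leave $u$ exactly when $u$ is free or open, and the invariant is preserved. Finally, add transitions on $\#$ from both states $(\Lambda,\mathrm{sink}+N,p)$ to the accepting state.

\bigskip
By the invariant, $W$ is accepted if and only if $\Pi(\Phi)=1$. The automaton has $\OO(|Z|\Lambda N)=N^{1+o(1)}$ transitions and maximum degree $\OO(|Z|)$. It is acyclic because every transition not entering the accepting state increases $(k,j)$ lexicographically.

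\subsection{Completing the Reduction}

\para{Oracle PMLG.}
Create a vertex for each transition, and join two vertices if the first transition ends where the second begins. This is a DAG with $N^{1+o(1)}$ vertices and edges, and it does not depend on $\Phi$. Let $m=|W|$. A vertex matches a position if its transition can read the symbol of $W$ there. We also require transitions to leave the start state in order to match position $1$, and to enter the accepting state in order to match position $m$.

A matching walk is then an accepting run. Each bit $\match(v,i)$ is a constant, a cell of $\Phi$, or the negation of a cell. Theorem~\ref{thm:oracle} now follows from Lemma~\ref{lem:property}.

\para{Evaluating the Formula.}
Suppose $\Phi$ is given by a formula $F$ of size $s$. Its first $n/2$ inputs select the row and the others select the column. As in~\cite{GHT}, we put one half of the assignment in the graph and the other half in the pattern.

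Number the leaves of $F$ from left to right. Replace each symbol $\langle i\rangle$ of $W$ by a string of $s$ bits. Its $l$-th bit is the value of leaf $l$ if that leaf is a column literal, and $0$ otherwise.

Left-to-right evaluation of $F$, skipping subformulas that are no longer needed, has to remember only the next leaf to inspect or the final answer. For a fixed row it is therefore performed by a deterministic layered automaton that reads these $s$ bits. A state consists of the number of bits read, together with the next leaf or the answer. This automaton has $\OO(s^2)$ states and constant degree.

Replace the two parity transitions leaving $(k,j,p)$ by this automaton for row $j\bmod N$. Identify its final state for answer $\beta$ with $(k,j+1,p\oplus\beta)$. The result is an acyclic automaton over $\{0,1,\#\}$ with $N^{1+o(1)}s^2$ transitions and maximum degree $\Delta=\OO(|Z|)$. It accepts the new word $x_1\cdots x_t$, of length $N^{1+o(1)}s$, if and only if $\Pi(\Phi)=1$.

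\para{Binary Labels and Degree Three.}
Let $\theta=\lceil\log_2(\Delta+1)\rceil$. Replace each state by two complete binary trees of depth $\theta$. One is directed towards its root and the other away from its root, and an edge leads from the first root to the second. Label all these vertices $0$, so that crossing a state spells $0^{\ell}$ with $\ell=2\theta+2$.

Encode $0$, $1$ and $\#$ by $1$, $11$ and $111$, and write $\hat x$ for the code of $x$. Replace each transition by a path that spells its code, attached to its own leaf at each end. Add a path spelling $1111$ that enters the start state, and another that leaves the accepting state. The resulting graph $G$ is a DAG of total degree at most three. Set
\[
P=1111\;0^{\ell}\,\hat x_1\,0^{\ell}\,\hat x_2\cdots0^{\ell}\,\hat x_t\,0^{\ell}\;1111 .
\]
Only the entering path spells four ones followed by a zero, and only the leaving path spells four ones preceded by a zero. Every other maximal run of ones in an occurrence of $P$ is a complete transition path. So occurrences of $P$ correspond to accepting runs. The sizes grow by a factor $\OO(\Delta)=N^{o(1)}$. With Lemma~\ref{lem:property}, this proves Theorem~\ref{thm:reduction}.

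\section{Discussion}\label{sec:discussion}
The reductions of~\cite{GHT} evaluate a formula on each pair $(a,b)$ and then take an OR over all pairs. Grover search exploits this last step. Our reduction keeps the formula evaluation but replaces the OR by a reachability question. A labeled graph can express that question, whereas the dynamic program for Subtree Isomorphism on binary trees remains a read-once formula.

The key object is the sharing gadget. Each relay tests $g$ cells at once, one from each copy of the secret. Since marks are rare, a constant fraction of the relays is still useful, and the open relays and ports form a matching that returns every walk to its caller. The gadget is thus a graph with many large induced matchings, in the spirit of Ruzsa and Szemer\'edi~\cite{RS}. Serving a very large number of callers cheaply through a product construction also recalls Potechin's amortized branching programs~\cite{Potechin}. There each caller pays for the whole input. Here a caller pays a constant, far less than the query complexity of the bit it reads.

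Two limitations remain. Theorems~\ref{thm:paths}--\ref{thm:reduction} are unconditional, but the time bound for explicit inputs needs Hypothesis~\ref{hyp:qseth} for the property $\Pi$. We do not derive it from the quantum hardness of satisfiability or of counting. Also, our networks are far from planar, so the proof does not settle the quantum complexity of Edit Distance or LCS.

\appendix
\section{Proving the lemmas on polynomials and expanders}\label{app:lemmas}
We use the inequality of the Markov brothers (see~\cite{Rivlin}) in the following form. If a univariate polynomial $p$ of degree at most $D$ has absolute value at most $1$ on an interval of length $\ell$, then at every point of the interval and for every $i\ge1$,
\begin{equation}\label{eq:markov}
\frac{|p^{(i)}|}{i!}\le\frac{(2/\ell)^i\,D^{2i}}{i!\cdot1\cdot3\cdots(2i-1)}=\frac{(4D^2/\ell)^i}{(2i)!}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
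On polynomials of degree at most $K$, with the maximum norm on the cube, the functional $\Ex_{\mu_1}-\Ex_{\mu_0}$ has norm at most $1/K^2$. By the Hahn--Banach theorem it extends to a signed measure on the cube of $\ell_1$-norm at most $1/K^2$. This measure has total mass zero, since the functional vanishes on constants. It can therefore be written as $\gamma(\nu_0-\nu_1)$, where $\nu_0,\nu_1$ are distributions and $\gamma=1/(2K^2)$. Define
\[
\mu_\beta^{\lambda}=(1-\lambda)\mu_\beta+\lambda\nu_\beta,\qquad\lambda_0=\gamma/(1+\gamma).
\]
Then $\mu_0^{\lambda_0}$ and $\mu_1^{\lambda_0}$ agree on all polynomials of degree at most $K$.

Let $p(\lambda)$ be the expectation of $f$ over independent $X_j\sim\mu^{\lambda}_{H_j}$. A monomial involves at most $D$ of the $X_j$, so $p$ has degree at most $D$ in $\lambda$. Write
\[
p(\lambda)=\sum_i a_i(\eta,H)\,(\lambda-\lambda_0)^i ,
\]
and note that $\bar f=p(0)$.

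Consider one monomial of $f$. It has degree above $K$ in at most $D/K$ of the $X_j$. Every other $X_j$ contributes a factor $A+(\lambda-\lambda_0)A'(H_j)$, where $A$ does not depend on $H_j$. Hence $a_i$ has degree at most $D/K+i$ in $H$, and at most $D$ in $\eta$.

For Boolean $\eta$ and $H$ we have $|p|\le1$ on $[\lambda_0,1]$, since $p$ is an expectation of $f$ there. Apply~\eqref{eq:markov} at $\lambda_0$, and use $\lambda_0/(1-\lambda_0)=\gamma$ and $(2i)!\ge(2i/e)^{2i}$. For $i\ge4D/K$ this gives
\[
|a_i|\lambda_0^i\le\frac{(4D^2\gamma)^i}{(2i)!}\le\Big(\frac{e^2D^2}{2K^2i^2}\Big)^i\le4^{-i}.
\]
So $\tilde f=\sum_{i\le4D/K}a_i(-\lambda_0)^i$ has the required degrees. It differs from $\bar f$ by at most $\frac43\cdot4^{-4D/K}\le2^{1-8D/K}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Choose the three partitions independently and uniformly, and assume $\alpha\le1/(2R)$. Fix a set $S$ of size $j\le\alpha w$, and place its elements one at a time in each partition. Each of the $3j$ placements is a \emph{repeat}, meaning that it lands in a block already meeting $S$, with conditional probability at most $jR/(w-j)\le2jR/w$. So the probability that some set of size $j$ has more than $5j/4$ repeats is at most
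\[
\Big(\frac{ew}{j}\Big)^j\,2^{3j}\Big(\frac{2jR}{w}\Big)^{5j/4}
=\Big(8e\,(2R)^{5/4}\,(j/w)^{1/4}\Big)^j\le3^{-j},
\]
if $\alpha$ is small enough. These bounds sum to less than $1$. Hence for some three partitions, every such $S$ meets at least $7j/4$ blocks. If $u$ of these blocks contain exactly one element of $S$, then $u+2(7j/4-u)\le3j$, so $u\ge j/2$.
\end{proof}

\section{Proving the implication for quantum running time}\label{app:implications}

\begin{lem}\label{lem:oblivious}
Under Hypothesis~\ref{hyp:prf}, the property $\Pi$ is compression oblivious.
\end{lem}
\begin{proof}
We first show that, given $b$ and a random function on $2n$ bits, each cell of a sample from $\sigma_b$ can be computed by a shallow oracle circuit.

Each copy of $Z$ in the composition draws its input from $\rho_0$ or $\rho_1$, according to the bit of the gate it replaces. Give each copy its own $n$ bits of the random function, and let it sample by comparing them with rounded cumulative probabilities. The sample always lies in the correct support. There are at most $N$ copies, and each distribution has at most $\log n$ support points. So the total statistical error is $o(1)$.

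The bit $y_v$ of a gate depends on $h\le n$ nested copies, which are identified by the digits of $v$. Once its random bits are known, each copy acts as a map from one bit to one bit. These maps can be computed in parallel and composed in depth $\OO(\log n)$. With further random bits $z(v,i)$, set
\[
\Phi\big((v+i)\bmod N,\;i\big)=z(v,i)\oplus z\big(v,(i+1)\bmod N\big)\oplus\big(y_v\wedge[i=0]\big).
\]
This makes diagonal $v$ uniform subject to having parity $y_v$. For every choice of the underlying function, the table satisfies $\Pi=b$.

Now suppose an oracle algorithm decides $\Pi$ on all shallow circuits in time $\OO(2^{(1-\delta)n})$. Given an unknown function, choose $b$ at random and run the algorithm on the table above, stopping at its time bound. Test whether it outputs $b$. If the function is the keyed one, the table has a shallow circuit, so the test succeeds with probability at least $2/3$. If the function is random, Lemma~\ref{lem:property} bounds the success probability by $1/2+1/20+o(1)$. The test takes less than $2^n$ time for large $n$, which contradicts Hypothesis~\ref{hyp:prf}.
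\end{proof}

\noindent
\textbf{Corollary~\ref{cor:time}.}
\emph{Under Hypotheses~\ref{hyp:qseth} and~\ref{hyp:prf}, for no $\eps>0$ does a bounded-error quantum algorithm solve PMLG in time $\OO(|E|^{1-\eps}|P|+|E||P|^{1-\eps})$, even for binary DAGs of maximum total degree three.}

\begin{proof}
We may assume $\eps<1$. Unfold a shallow circuit into a formula of size $2^{o(n)}$, and apply Theorem~\ref{thm:reduction}. Both $|E|$ and $|P|$ are at most $2^{n/2+o(n)}$, so such an algorithm would decide $\Pi$ in time $2^{(1-\eps/2)n+o(n)}$. By Lemmas~\ref{lem:property} and~\ref{lem:oblivious}, $\Pi$ is compression oblivious and $Q(\Pi)=2^{n-o(n)}$. This contradicts Hypothesis~\ref{hyp:qseth}.
\end{proof}

\end{document}
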